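\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbS}{\mathbb{S}}
\newcommand{\bbK}{\mathbb{K}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\eps}{\epsilon}
\newcommand{\ol}{\overline}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\dw}{{\rm d}_{\rm w}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\St}{St}

\newtheorem{theorem}{Theorem}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
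\newtheorem{cor}[theorem]{Corollary}

\title[Full LDPs for the BRW]{Full Large Deviation Principles for the Branching Random Walk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider a supercritical branching random walk on $\bbR^d$ with light tails and no deaths, and record for every macroscopic trajectory the exponential order of the number of particles which follow it. We prove that this whole object satisfies a large deviation principle at speed $n$. The rate function is an explicit integral over the tree of occupied trajectories. Branching Brownian motion is a special case. For bounded broods and finitely many possible steps we prove a second principle, on the doubly exponential scale, whose rate is the largest particle density at which the law of large numbers is violated. It gives exact rates for level sets where only bounds were known. Finally, when a particle may have one or two children, we prove a Sanov theorem for the empirical distribution. Its speed is $\sqrt n$ and its rate function is the value of a Steiner tree problem in space-time.
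\end{abstract}

\maketitle

\section{Introduction and Results}
Large deviations of the branching random walk (BRW) have so far been computed mostly one observable at a time: the maximal displacement, the size of a level set, the fraction of particles in a given set. In each case a strategy is guessed and then shown to be optimal. For independent steps this is unnecessary, because the theorems of Mogulskii and Sanov assign a cost to every possible behavior. The purpose of this paper is to prove such theorems for the BRW. We describe the model (\ref{sub:Setup}), recall earlier work (\ref{sub:Old}), state the results (\ref{sub:New}) and explain the main ideas (\ref{sub:Idea}). Section~\ref{sec:Proofs} contains the proofs.

\subsection{Setup}\label{sub:Setup}
The process starts from one particle at the origin of $\bbR^d$. In each generation every particle is replaced by a brood of children, whose displacements from the parent form an independent copy of a finite point process $Z_1$. A particle $u$ has generation $|u|$ and position $S_u$. We write $Z_n=\sum_{|u|=n}\delta_{S_u}$, $|Z_n|=Z_n(\bbR^d)$, $\bar Z_n=Z_n/|Z_n|$ and
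\[
p_k=\bbP(|Z_1|=k),\qquad \beta=\bbE|Z_1|,\qquad a=\log\beta,\qquad \kappa=-\log p_1 .
\]

Let $\cP$ be the set of continuous paths $f:[0,|f|]\to\bbR^d$ with $f(0)=0$ and duration $|f|\in[0,1]$. A path is \emph{full} if $|f|=1$. We write $f_s$ for the restriction of $f$ to $[0,s]$, $o$ for the path of duration zero and $f\oplus g$ for concatenation. The metric is
\[
\dist(f,g)=\max\Big\{\big||f|-|g|\big|,\ \sup_{s\ge0}\big|f(s\wedge|f|)-g(s\wedge|g|)\big|\Big\},
\]
and $A^\eps$ is the open $\eps$-neighborhood of a set $A$. For $|u|\le n$, let $X^u\in\cP$ be the polygonal path of duration $|u|/n$ which is at $S_v/n$ at time $|v|/n$, for $v=u$ and all its ancestors. Our main object is
\begin{equation}
K_n(A)=\tfrac1n\log\#\{u:\ |u|\le n,\ X^u\in A\},\qquad A\subseteq\cP .
\end{equation}

It lives in the space $\bbS$ of increasing set functions on $\cP$ with values in $\{-\infty\}\cup[0,\infty)$. Write $c\preceq_\eps c'$ if $c(A)\le c'(A^\eps)+\eps$ for all $A$, and set
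\[
\Delta(c,c')=1\wedge\inf\{\eps>0:\ c\preceq_\eps c'\text{ and }c'\preceq_\eps c\}.
\]
Functions at distance zero are identified. For a fixed genealogy $K_n$ depends continuously on the positions, so it is a Borel random element of $\bbS$.

A \emph{profile} is an upper semicontinuous function $K:\cP\to\{-\infty\}\cup[0,\infty)$ whose support $\cO=\{K\ge0\}$ is non-empty and compact. It describes a population in which about $e^{nK(f)}$ particles follow $f$. As in the theory of sup-measures \cite{OV}, we regard $K$ as an element of $\bbS$ by setting $K(A)=\sup_AK$.

\subsection{Known Results}\label{sub:Old}
The typical growth rate of the number of particles near a point $nx$ was found by Biggins \cite{Big77}. For branching Brownian motion, the growth rate along a given trajectory is due to Git \cite{Git} and Harris and Roberts \cite{HR}. In our language these are laws of large numbers for $K_n$. On the diffusive scale, $\bar Z_n(\sqrt n\,\cdot)$ converges to a Gaussian measure \cite{Big90}.

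On the exponential scale, Lee \cite{Lee} and Hardy and Harris \cite{HH} computed the probability that at least one particle follows a given path. Deviations of the maximum are treated in \cite{CR,DS,GH}, those of a level set in \cite{AHS,CM,Zh1,ZL}, and those of the radius of the range in \cite{Zh2}.

Louidor and Perkins \cite{LP} began the study of $\bbP(\bar Z_n(\sqrt nA)\ge p)$. For simple random walk steps and $p_1=0$ they showed that it decays doubly exponentially, because a whole population has to be steered. Louidor and Tsairi \cite{LT} extended this to general broods with bounded displacements. Chen and He \cite{CH} treated unbounded steps and the case $p_1>0$, where a shift of the population by $x\sqrt n$ costs $e^{-c|x|\sqrt n}$. Doubly exponential decay also occurs for large level sets, where Zhang and Luo \cite[Theorems 1.2 and 1.3]{ZL} give bounds on the rate which do not match.

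Recently Zhang and Zhu \cite{ZZ} proved a large deviation principle (LDP) for the real variable $\bar Z_n(\sqrt nA)$ when the tree is regular and the steps have Weibull tails. They derive it from an LDP for the rescaled steps, as the deviation there is created in the first few generations. We know of no earlier LDP for the particle counts along all trajectories, for the set of trajectories, or for the measure $\bar Z_n(\sqrt n\,\cdot)$, even for branching Brownian motion.

\subsection{New Results}\label{sub:New}
\subsubsection*{Assumptions} The first two of the following are in force throughout.
\begin{itemize}
\item[(A1)] $p_0=0$, $\beta>1$ and $\bbE e^{\theta|Z_1|}<\infty$ for some $\theta>0$.
\item[(A2)] The probability measure $\beta^{-1}\bbE Z_1$ has mean zero, identity covariance and an everywhere finite Laplace transform.
\item[(A3)] Either $p_1=0$ or $p_2>0$.
\end{itemize}
Displacements within a brood may depend on each other and on the size of the brood. For $q\in[0,1]$ define a measure and a convex function by
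\[
\eta_q=\bbE\big[q^{|Z_1|-1}Z_1\big],\qquad
L_q(v)=\sup_{\theta\in\bbR^d}\Big\{\theta\cdot v-\log\int e^{\theta\cdot x}\dd\eta_q(x)\Big\},
\]
and put $H=L_1$, $L=L_0$. Thus $-H(v)$ is the growth rate of the mean number of particles with velocity $v$, and $L(v)$ is the cost of moving with velocity $v$ without branching. The function $H$ is finite near $0$ and has its unique minimum $H(0)=-a$ there. Also $L\ge\max(H,\kappa)$, with $L\equiv\infty$ if $p_1=0$, and $L_q\uparrow L$ as $q\downarrow0$. Binary branching Brownian motion observed at integer times satisfies (A1)--(A3), with $H(v)=|v|^2/2-1$ and $L(v)=|v|^2/2+1$. We write $H_f(s,t)=\int_s^tH(\dot f(r))\dd r$. All such integrals are $+\infty$ unless $f$ is absolutely continuous on the interval.

\subsubsection*{The exponential scale}
A profile $K$ is \emph{admissible} if:
\begin{itemize}
\item[(P1)] $K(o)=0$, the set $\cO$ is closed under restriction, and each of its paths extends to a full path in $\cO$.
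\item[(P2)] For $f\in\cO$ we have $H_f(0,|f|)<\infty$, the function $\phi(s)=K(f_s)$ is absolutely continuous, and $\phi'=-H(\dot f)$ a.e.\ on $\{\phi>0\}$.
\item[(P3)] If $f\in\cP$, $s\le|f|$ and $K(f_s)>H_f(s,t)$ for all $t\in[s,|f|]$, then $f\in\cO$.
\end{itemize}
By (P1), $\cO$ is a tree. We split it into the \emph{bulk} $\cB=\{K>0\}$, the \emph{front} $\cF=\ol\cB\setminus\cB$ and the \emph{bare part} $\cR=\cO\setminus\ol\cB$, and set
\begin{equation}
w_K(f,s)=\begin{cases}0&\text{if }f_s\in\cB,\\ H(\dot f(s))&\text{if }f_s\in\cF,\\ L(\dot f(s))&\text{if }f_s\in\cR.\end{cases}
\end{equation}
This is non-negative for a.e.\ $s$ (Lemma~\ref{lem:det}). Given paths $f^1,\dots,f^k$ of a common duration $T$, let $\sigma_1=0$, let $\sigma_i=\max\{s: f^i_s=f^j_s\text{ for some }j<i\}$, and write
\[
\int_{[f^1,\dots,f^k]}w=\sum_{i=1}^k\int_{\sigma_i}^Tw(f^i,s)\dd s .
\]
This is the integral over the tree spanned by the paths, with shared parts counted once. The rate function is the integral of $w_K$ over the whole tree $\cO$:
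\begin{equation}\label{e:I}
\cI(K)=\sup\Big\{\int_{[f^1,\dots,f^k]}w_K:\ k\ge1,\ f^1,\dots,f^k\in\cO\text{ full}\Big\}
\end{equation}
for admissible $K$, and $\cI=\infty$ on the rest of $\bbS$.

\begin{theorem}\label{thm:exp}
Assume {\rm(A1)--(A3)}. Then $\cI$ has compact level sets and, for all open $G\subseteq\bbS$ and closed $F\subseteq\bbS$,
\[
\liminf_{n\to\infty}\tfrac1n\log\bbP(K_n\in G)\ge-\inf_G\cI,\qquad
\limsup_{n\to\infty}\tfrac1n\log\bbP(K_n\in F)\le-\inf_F\cI .
\]
\end{theorem}

By contraction, the set of trajectories $\{X^u:|u|\le n\}$ and the occupied region of space-time satisfy LDPs in the Hausdorff metric. A profile of finite rate is in fact determined by its support (Lemma~\ref{lem:det}), and $\Delta$ also controls the counts in each single generation (Lemma~\ref{lem:gen}). The optimal strategies in \cite{DS} and \cite{AHS} are the simplest atypical profiles: one bare segment, respectively one front segment, followed by free evolution. Assumption (A3) cannot simply be dropped. If $|Z_1|\in\{1,3\}$, then two bare branches require three particles, and \eqref{e:I} pays for only two.

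\subsubsection*{The doubly exponential scale}
Many profiles of infinite rate can still occur, and for the model of \cite{LP} all atypical profiles have infinite rate. We find their cost under the following assumption, which covers that model when its broods are bounded.
\begin{itemize}
\item[(B)] $|Z_1|$ is bounded, with least and greatest possible values $b_-$ and $b_+$. The displacements of the children are i.i.d., independent of their number, and have finite support $\Sigma$.
\end{itemize}
Put $a_\pm=\log b_\pm$, and let $\cP_\Sigma$ be the compact set of Lipschitz paths in $\cP$ with velocity in $\conv\Sigma$. A profile is \emph{feasible} if (P1) holds, $\cO\subseteq\cP_\Sigma$, and for every $f\in\cO$:
\begin{itemize}
\item[(F1)] $K(f_t)\le K(f_s)+a_+(t-s)$ for $s\le t\le|f|$.
\item[(F2)] $f$ has a full extension $g$ with $K(g_t)\ge K(f)+a_-(t-|f|)$ for all $t\ge|f|$.
\end{itemize}
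Call $e\in\cO$ \emph{regular} if for some $h>0$ we have $K(e\oplus g)=K(e)-H_g(0,|g|)$ for all $g\in\cP_\Sigma$ with $|g|\le h\wedge(1-|e|)$. For feasible $K$ set
\begin{equation}
\cD(K)=\sup\{K(e):\ e\in\cO\text{ is not regular}\},\qquad\sup\emptyset=0,
\end{equation}
and let $\cD=\infty$ on the rest of $\bbS$.

\begin{theorem}\label{thm:double}
Assume {\rm(A1), (A2)} and {\rm(B)}. For all open $G\subseteq\bbS$ and closed $F\subseteq\bbS$,
\begin{align*}
\limsup_{n\to\infty}\tfrac1n\log^+\big[-\log\bbP(K_n\in G)\big]&\le\inf_G\cD,\\
\liminf_{n\to\infty}\tfrac1n\log^+\big[-\log\bbP(K_n\in F)\big]&\ge\inf_F\cD .
\end{align*}
\end{theorem}

As an example we close the gap in \cite{ZL} for these models.

\begin{cor}\label{cor:level}
In Theorem~\ref{thm:double} let $d=1$, $r=\max\Sigma$, $0\le x<r$ and $0\le y<a_+$. Put
\[
\psi(\lambda)=\sup_{0\le s<1}\Big\{\lambda\wedge a_+s-(1-s)H\Big(\frac{(x-rs)^+}{1-s}\Big)\Big\}.
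\]
Then $\frac1n\log^+\big[-\log\bbP\big(Z_n([xn,\infty))\ge e^{yn}\big)\big]\to\min\{\lambda\ge0:\psi(\lambda)\ge y\}$.
\end{cor}

\subsubsection*{The empirical distribution}
Let $\mu_n=\bar Z_n(\sqrt n\,\cdot)$ and let $\nu$ be the standard Gaussian measure on $\bbR^d$. For a finite set $\Gamma=\{x_1,\dots,x_k\}$ define
\begin{equation}\label{e:St}
\St(\Gamma)=\inf\int_{[f^1,\dots,f^k]}L(\dot f),
\end{equation}
where the infimum is over all $T\ge0$ and all paths $f^i:[0,T]\to\bbR^d$ from $0$ to $x_i$. This is a Steiner problem in which all terminals have to be reached at the same time. For infinite $\Gamma$ let $\St(\Gamma)$ be the supremum over its finite subsets.

\begin{theorem}\label{thm:sanov}
Assume {\rm(A1), (A2)} and $p_1p_2>0$. Then $\mu_n$ satisfies the LDP in the weak topology, with speed $\sqrt n$ and good rate function
\[
I(\mu)=\begin{cases}\St(\supp\rho)&\text{if }\mu=\rho*\nu\text{ for a probability measure }\rho,\\ \infty&\text{otherwise.}\end{cases}
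\]
\end{theorem}

The rate depends on $\rho$ only through its support. For a point mass it is the cost of the shift found in \cite{CH}. For branching Brownian motion, minimizing over the time and place of the fork gives
\[
\St(\{x\})=\sqrt2\,|x|,\qquad \St(\{0,x\})=\min_z\Big\{\sqrt2\,|z|+2\sqrt{|z|^2+|x-z|^2}\Big\}=\frac{1+\sqrt3}{\sqrt2}\,|x| .
\]
So it is much less likely that one percent of the population is shifted by $x\sqrt n$, the rest staying in place, than that all of it is. The last result identifies the measures of finite rate. Let $N(\Gamma,r)$ be the least number of closed balls of radius $r$ which cover $\Gamma$.

\begin{prop}\label{prop:entropy}
Suppose that $L$ is finite near $0$ and that $\liminf_{|v|\to\infty}L(v)/(|v|\log|v|)>0$. There is a constant $C$ such that for all non-empty $\Gamma$, with $R=\sup_{x\in\Gamma}|x|$,
\[
C^{-1}\int_0^RN(\Gamma,r)\dd r\le\St(\Gamma)\le C\int_0^RN(\Gamma,r)\dd r .
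\]
\end{prop}

The growth condition holds for bounded and for Gaussian steps. For a compact subset of the line, the integral is finite exactly when the set has Lebesgue measure zero and the lengths $l_j$ of its gaps satisfy $\sum l_j\log(1/l_j)<\infty$. These are the Beurling--Carleson sets.

\subsection{Idea of Proof}\label{sub:Idea}
As observed in \cite{LP}, a group of $m$ particles misbehaves only at a cost exponential in $m$. This explains $\cD$, and it shows that at speed $n$ the bulk has no freedom at all. Costs are therefore paid only where $K=0$. A particle there may run too fast while its siblings multiply freely, which costs $H$ and creates a front. It may also move without branching, which costs $L$ and creates a bare arc.

For the upper bound in Theorem~\ref{thm:exp} we cut a finite subtree of $\cO$ into short arcs and multiply conditional first moment bounds. Partitions of paths are used in a similar way in \cite{AHS}. For the lower bound we use several spines, following \cite{LPP,HR2}. Two points need a new argument. First, paths which separate inside the bulk must not share a spine up to their separation, since that has a positive cost. We let their spines separate at the last zero of $K$. Second, we never estimate the particle counts from below under the new measure. We arrange only for the right support and for the absence of surplus particles, and the upper bound then leaves $K$ as the only possibility.

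For Theorem~\ref{thm:double} we steer particles whenever their density is below $\cD(K)$ and leave them alone above it. Theorem~\ref{thm:sanov} comes from Theorem~\ref{thm:exp} applied to the first $M\sqrt n$ generations. Two families can both hold a positive fraction of the population only if they start to grow at the same time, and until then the whole population is bare. A rate given by the length of a tree, and the resulting Steiner problem, appear earlier in the work of Kovchegov and Sheffield \cite{KS} on subcritical percolation.

\section{Proofs}\label{sec:Proofs}
After some notation (\ref{sub:Not}) and preliminary lemmas (\ref{sub:Pre}), we prove the results in the order in which they were stated (\ref{sub:P1}--\ref{sub:P5}).

\subsection{Further notation and standard facts}\label{sub:Not}
Constants $C,C'$ may change from line to line. A sequence of events is \emph{overwhelming} if its complements have probability $o(e^{-Mn})$ for every $M$. By the Kesten--Stigum theorem $\beta^{-j}|Z_j|$ has an a.s.\ positive limit, and by \cite[Theorem 4]{Ath} there is $\theta_0>0$ with
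\begin{equation}\label{e:Ath}
\sup_j\bbE\exp(\theta_0\beta^{-j}|Z_j|)<\infty .
\end{equation}
Let $\Omega_n$ be the event that each particle of generation at most $n$ has at most $n^2\beta^j$ descendants $j$ generations later, for all $j\le n$. By \eqref{e:Ath} and a union bound it is overwhelming.

The mean number of particles in generation $j$ whose sequence of steps lies in a given set is the $\eta_1^{\otimes j}$-mass of that set. If $\eta_q\ne0$, Mogulskii's theorem \cite[Theorem 5.1.2]{DZ} says that under $\eta_q^{\otimes n}$ the rescaled polygonal path obeys the large deviation bounds in the uniform norm, with the functional $\int_0^1L_q(\dot f)$, which has compact level sets. We mostly use it as follows. Let $i/n\to s$ and $j/n\to t>s$, and let $M_n(\eps)$ be the $\eta_q^{\otimes(j-i)}$-mass of the sequences whose partial sums stay within $\eps n$ of the increments of $nf(\cdot/n)$ from time $i$. Then for every $\eps'>0$,
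\begin{equation}\label{e:Mog}
\lim_{\eps\to0}\limsup_{n}\tfrac1n\log M_n(\eps)\le-\int_s^tL_q(\dot f)\le\liminf_n\tfrac1n\log M_n(\eps').
\end{equation}

Let $V(f,\eps)$ be the set of particles of generation $\lfloor n|f|\rfloor$ whose line of descent is within $\eps n$ of $nf(j/n)$ in every generation $j$. Given $f$, $s<t\le|f|$ and a particle $u$ of generation $\lfloor ns\rfloor$, let $Y_u$ count its descendants in generation $\lfloor nt\rfloor$ whose increments from $u$ stay within $2\eps n$ of those of $nf(\cdot/n)$. Conditionally on the first $\lfloor ns\rfloor$ generations the $Y_u$ are i.i.d., with mean $M_n(2\eps)$ for $q=1$, and
\begin{equation}\label{e:sand}
|V(f_t,\eps)|\le\sum_{u\in V(f_s,\eps)}Y_u\le|V(f_t,3\eps)| .
\end{equation}
For a given profile $K$ put $E_n(\delta)=\Omega_n\cap\{\Delta(K_n,K)<\delta\}$. On this event every path $X^u$ is within $\delta$ of the equicontinuous family $\cO$. Note also that $K(A^\eps)\downarrow K(A)$ as $\eps\downarrow0$ for closed $A$.

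\subsection{Preliminaries}\label{sub:Pre}
Assumption (A3) is not used in this subsection. The first lemma is standard.

\begin{lem}\label{lem:soft}
Let $\xi_n$ be random elements of a metric space and let $r_n\to\infty$. Suppose that for every $M$ there is a compact set $\bbK_M$ with $\limsup r_n^{-1}\log\bbP(\xi_n\notin\bbK_M^\eps)\le-M$ for all $\eps>0$. Put
\[
J(x)=-\lim_{\eps\to0}\limsup_nr_n^{-1}\log\bbP(\xi_n\in\{x\}^\eps).
\]
Then $\{J<M\}\subseteq\bbK_M$, the level sets of $J$ are compact, and the large deviation upper bound holds with $J$ for all closed sets. If closed sets $F_j$ decrease to $F$, then $\inf_{F_j}J\uparrow\inf_FJ$.
\end{lem}
\begin{proof}
The inclusion is immediate and $J$ is lower semicontinuous. So its level sets are compact, which also gives the last claim. For closed $F$, cover $F\cap\bbK_M$ by finitely many small open balls centered in $F$. The rest of $F$ is at positive distance from $\bbK_M$. Now use a union bound and let $M\to\infty$.
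\end{proof}

\begin{lem}\label{lem:tight}
Lemma~\ref{lem:soft} applies to $K_n$ with $r_n=n$, and with sets $\bbK_M$ consisting of profiles such that $H_f(0,|f|)<\infty$ for all $f\in\cO$.
\end{lem}
\begin{proof}
Let $\cC$ be the compact set of restrictions of full paths $f$ with $H_f(0,1)\le M$. Let $\bbK_M$ consist of the profiles $K\le a+1$ with support in $\cC$. The sets $\{(f,y):0\le y\le K(f)\}$ are exactly the non-empty compact subsets of $\cC\times[0,a+1]$ which are stable under lowering $y$. They form a compact family in the Hausdorff metric, which dominates $\Delta$. So $\bbK_M$ is compact.

By Mogulskii's theorem and a first moment bound, all paths in generation $n$ are within $\eps$ of full paths of $\cC$, except with probability $e^{-n(M+o(1))}$. As $p_0=0$, all earlier paths then lie in $\cC^\eps$ too. Fix a finite $\eps$-net of $\cC$ and assign each particle to a point of the net at distance less than $2\eps$. Let $K(g)$ be $\frac1n\log$ of the number of particles assigned to $g$. On $\Omega_n$, and for large $n$, we have $K\in\bbK_M$ and $\Delta(K_n,K)\le2\eps$.
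\end{proof}

We denote by $\cJ$ the function $J$ which Lemma~\ref{lem:soft} associates with $K_n$.

\begin{lem}\label{lem:gen}
Let $K$ be a profile, $f\in\cP$ and $\gamma>0$. For every small enough $\eps$ there is $\delta>0$ such that for large $n$, on $E_n(\delta)$,
\[
e^{n(K(f)-\gamma)}\le|V(f,\eps)|\le e^{n(K(f)+\gamma)} .
\]
If $|Z_1|$ is bounded, this holds on $\{\Delta(K_n,K)<\delta\}$.
\end{lem}
\begin{proof}
The upper bound follows from upper semicontinuity. For the lower bound, at least $e^{n(K(f)-\delta)}$ particles have paths within $\delta$ of $f$. Send each to its ancestor, or to one of its descendants, in generation $\lfloor n|f|\rfloor$. On $\Omega_n$, or for bounded broods, each image has at most $e^{C\delta n}$ preimages. By equicontinuity the images lie in $V(f,\eps)$ if $\delta$ is small.
\end{proof}

\begin{lem}\label{lem:adm}
If $\cJ(K)<\infty$, then $K$ is an admissible profile.
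\end{lem}
\begin{proof}
By Lemma~\ref{lem:tight}, $K$ is a profile and $H_f(0,|f|)<\infty$ on $\cO$. For every $\delta$, the events $E_n(\delta)$ meet any overwhelming sequence of events for infinitely many $n$. In particular the compact set $\cO$ is a Hausdorff limit of sets $\{X^u:|u|\le n\}$, from which it inherits the restriction and extension properties. On $E_n(\delta)$ we have $K(o)\le K_n(\{o\}^\delta)+\delta\le(a+1)\delta+o(1)$. This proves (P1). We claim that for $s<t\le|f|$,
\begin{align}
K(f_t)&\le\max\{K(f_s)-H_f(s,t),\ a(t-s)\}&&\text{if }f\in\cO,\label{e:U}\\
K(f_t)&\ge K(f_s)-H_f(s,t)&&\text{if }K(f_s)>2\textstyle\int_s^t(H(\dot f)+a).\label{e:L}
\end{align}
Let $m=|V(f_s,\eps)|$ and $\ol Y=\bbE Y_u$, and condition on the first $\lfloor ns\rfloor$ generations. Sums below are over $V(f_s,\eps)$.

On $\Omega_n$ all $Y_u$ are at most $y=n^2\beta^{n(t-s)+1}$. Since $e^x\le1+2x$ on $[0,1]$, the variable $\exp\sum(Y_u\wedge y)/y$ has mean at most $\exp(2m\ol Y/y)$. So the event $\sum Y_u\le2m\ol Y+n^2y$ is overwhelming. Combining it with \eqref{e:Mog}, \eqref{e:sand} and Lemma~\ref{lem:gen} gives \eqref{e:U}.

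Since $e^{-x}\le1-x+x^2/2$ for $x\ge0$, Chernoff's method gives
\[
\bbP\Big(\sum Y_u\le m\ol Y/2\Big)\le\exp\big(-m\ol Y^2/8\,\bbE Y_u^2\big).
\]
Here $\bbE Y_u^2\le C\beta^{2n(t-s)}$ and $\ol Y\ge e^{-n(H_f(s,t)+o(1))}$. Under the condition in \eqref{e:L}, the bound is therefore doubly exponentially small when $m\ge e^{n(K(f_s)-\gamma)}$ with $\gamma$ small. Now \eqref{e:sand} and Lemma~\ref{lem:gen} give \eqref{e:L}.

For $f\in\cO$ we have $\phi\ge0$, so \eqref{e:U} and \eqref{e:L} imply
\[
-2\int_s^t(H(\dot f)+a)\le\phi(t)-\phi(s)\le a(t-s).
\]
Hence $\phi$ is absolutely continuous. If $\phi(s)>0$, they give $\phi(t)=\phi(s)-H_f(s,t)$ for $t$ close to $s$. This proves (P2). In the setting of (P3), the function $K(f_s)-H_f(s,\cdot)$ has a positive minimum. Cut $[s,|f|]$ into intervals on each of which $2\int(H(\dot f)+a)$ is less than this minimum, and apply \eqref{e:L} to them in turn.
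\end{proof}

Define $K_*(g)=-H_g(0,|g|)$ if $H_g(0,t)\le0$ for all $t\le|g|$, and $K_*(g)=-\infty$ otherwise. This will be the typical profile.

\begin{lem}\label{lem:det}
Let $K$ be admissible.
\begin{enumerate}
\item\label{d1} If $e\in\ol\cB$ and $|e|+|g|\le1$, then $K(e\oplus g)\ge K_*(g)$.
\item\label{d2} For $f\in\cO$ we have $w_K(f,s)\ge0$ for a.e.\ $s$.
\item\label{d3} If $\cI(K)=0$, then $K=K_*$. If $\cI(K)<\infty$ and $p_1=0$, then $\cR=\emptyset$.
\item\label{d4} Two profiles with finite $\cI$ and the same support are equal.
\item\label{d5} Let $T=1-K(\cP)/a$. Every path of $\cO$ of duration less than $T$ lies in $\cR$, and every full path at which $K$ is maximal is constant on $[T,1]$.
\end{enumerate}
\end{lem}
\begin{proof}
For part~\ref{d1}, suppose $K_*(g)\ge0$. Take $e^j\in\cB$ converging to $e$, and let $g^j$ be $g$ cut to duration at most $1-|e^j|$. By (P3) and (P2), $K(e^j\oplus g^j)=K(e^j)+K_*(g^j)$. Now use upper semicontinuity.

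For part~\ref{d2}, let $s<|f|$ be a Lebesgue point of $H(\dot f)$ with $f_s\in\cF$ and $H(\dot f(s))<0$. By part~\ref{d1}, $s$ is the left endpoint of a component of $\{\phi>0\}$. There are only countably many such points.

For part~\ref{d3}, note that $\cR$ is relatively open in $\cO$. If it is non-empty, it contains an arc of positive duration, on which $w_K\ge\kappa$. So $\cR=\emptyset$ in both cases. If $\cI(K)=0$, we get $o\in\ol\cB$ and hence $K\ge K_*$. Along $f\in\cO$ we have $\phi'=0=H(\dot f)$ a.e.\ on $\{\phi=0\}$, so $\phi(t)=-H_f(0,t)$ and $K(f)=K_*(f)$.

For part~\ref{d4}, let $\cI(K)<\infty$, $e\in\cO$ and $|e|<1$. If $e\in\ol\cB$, then $\cO$ contains all straight continuations of $e$ with small velocity, by part~\ref{d1}. If $e\in\cR$ this is impossible, since $\cR$ would contain infinitely many disjoint arcs of a common duration. So $\cO$ determines which such $e$ lie in $\ol\cB$. Let $K'$ be a second profile of finite rate with support $\cO$. If $K(f)>0$, cut $f$ at the last zero of $\phi$ to write $f=e\oplus g$ with $e\in\ol\cB$, $|e|<1$ and $K_*(g)=K(f)$. Part~\ref{d1} for $K'$ gives $K'(f)\ge K(f)$, and the claim follows by symmetry.

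Part~\ref{d5} is trivial if $\cB=\emptyset$. Otherwise let $T'$ be the least duration of a path in $\ol\cB$. Part~\ref{d1} with constant $g$ gives $K(\cP)\ge a(1-T')$. Along any path of $\cO$ we have $\phi=0$ up to time $T'$, and $\phi'\le a$ a.e., with equality only where $\dot f=0$. Hence $T=T'$ and both claims follow.
\end{proof}

\subsection{Proof of Theorem \ref{thm:exp}}\label{sub:P1}
The upper bound comes first, because the lower bound uses it.

\subsubsection{Upper bound}
By Lemmas~\ref{lem:soft}, \ref{lem:tight} and \ref{lem:adm}, it suffices to prove that $\cJ(K)\ge\int_{[f^1,\dots,f^k]}w_K$ for admissible $K$ and full $f^1,\dots,f^k\in\cO$.

For $m\ge1$ consider the time slots $[l2^{-m},(l+1)2^{-m}-4^{-m}]$, $0\le l<2^m$. An \emph{arc} is a triple $\alpha=(f,s,t)$ in which $[s,t]$ is a slot, $f=f^i$ and $s>\sigma_i$. It is \emph{bare} if $f_r\in\cR$ for all $r\in[s,t]$. Put $v(\alpha)=\int_s^tL(\dot f)$ for a bare arc, and otherwise
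\[
v(\alpha)=K(f_t)-K(f_s)+H_f(s,t)=\int_s^t1_{\{K(f_r)=0\}}H(\dot f(r))\dd r .
\]
By Borel--Cantelli, a.e.\ $r\in(\sigma_i,1)$ lies in an arc of $f^i$ for all large $m$. As $\cR$ is relatively open, this arc is eventually bare if $f^i_r\in\cR$, and it is never bare otherwise. The integrands are at least $-a$, so Fatou's lemma gives $\liminf_m\sum_\alpha v(\alpha)\ge\int_{[f^1,\dots,f^k]}w_K$. We may therefore fix $m$ and real numbers $v_\alpha<v(\alpha)$, and prove $\cJ(K)\ge\sum_\alpha v_\alpha$.

By monotone convergence there are $q,\gamma>0$ such that $\int_s^tL_q(\dot f)>v_\alpha+\gamma$ for the bare arcs and $v(\alpha)>v_\alpha+2\gamma$ for the others. Next we choose $h<4^{-m}$, then $\eps$, then $\delta$, each small enough. Call a particle \emph{barren} if it has at most $e^{ahn/2}$ descendants $\lfloor hn\rfloor$ generations later. By the Kesten--Stigum theorem this has probability at most $q$ for large $n$.

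Let $A_\alpha$ be the event that $|V(f_s,\eps)|\le e^{n(K(f_s)+\gamma)}$ and, in addition:
\begin{itemize}
\item if $\alpha$ is not bare, $\sum_{u\in V(f_s,\eps)}Y_u\ge e^{n(K(f_t)-\gamma)}$;
\item if $\alpha$ is bare, some $u\in V(f_s,\eps)$ has a descendant counted by $Y_u$ such that all siblings along the line of descent from $u$ (excluding those of $u$) are barren.
\end{itemize}
In the second case $K(f_s)=0$. The subtrees of the siblings are independent, so the mean number of such lines from one $u$ is at most $M_n(2\eps)$ computed with $\eta_q$. In both cases Markov's inequality and \eqref{e:Mog} show that for large $n$, given the first $\lfloor ns\rfloor$ generations, $A_\alpha$ has probability at most $e^{-nv_\alpha}$.

Different arcs in one slot have different initial paths $f_s$. So their sets $V(f_s,\eps)$ are disjoint and their events are conditionally independent. Since $h<4^{-m}$, these events are decided before the next slot begins. Therefore
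\begin{equation}\label{e:prod}
\bbP\Big(\bigcap_\alpha A_\alpha\Big)\le\exp\Big(-n\sum_\alpha v_\alpha\Big).
\end{equation}

It remains to check that $E_n(\delta)\subseteq A_\alpha$ for large $n$. Lemma~\ref{lem:gen} and \eqref{e:sand} give everything except barrenness. Let $\alpha$ be bare. The compact set $A=\{f_r:s\le r\le t\}$ is disjoint from $\ol\cB$, so $K(A^{2r_0})=0$ for some $r_0>0$. For $\delta<r_0$, at most $e^{\delta n}$ particles have paths in $A^{r_0}$. Take a particle in $V(f_t,\eps)$, which exists by Lemma~\ref{lem:gen}, and a sibling $z$ along its line of descent after generation $\lfloor ns\rfloor$. By equicontinuity, if $h,\eps,\delta$ are small, the descendants of $z$ after $\lfloor hn\rfloor$ generations all have paths in $A^{r_0}$. So $z$ is barren once $\delta<ah/2$.

As $\Omega_n$ is overwhelming, \eqref{e:prod} yields $\cJ\ge\cI$, and the upper bound is proved. Applied to $F=\bbS$, the upper bound with $\cJ$ shows that $\cJ$ vanishes somewhere. By Lemma~\ref{lem:det}(\ref{d3}) its only zero is $K_*$. Hence $K_*$ is a profile, and for each $\delta>0$ there is $C>0$ such that for large $n$,
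\begin{equation}\label{e:LLN}
\bbP(\Delta(K_n,K_*)\ge\delta)\le e^{-Cn}.
\end{equation}

\subsubsection{Lower bound}
Let $\cI(K)<\infty$, let $f^1,\dots,f^k\in\cO$ be distinct full paths and let $\eps>0$. Consider the event
\[
G_n=\big\{K_n\preceq_\eps K,\ \text{and }K_n(\{f^i\}^\eps)\ge0\text{ for all }i\le k\big\}.
\]
In Steps 1--3 we prove that
\begin{equation}\label{e:G}
\liminf_n\tfrac1n\log\bbP(G_n)\ge-\cI(K).
\end{equation}

\medskip\noindent\emph{Step 1: a skeleton.}
Let $\tau_i=\max\{s\le\sigma_i:K(f^i_s)=0\}$. For $i\ge2$ choose $j(i)<i$ such that $f^{j(i)}$ and $f^i$ agree up to time $\sigma_i$. The \emph{skeleton} is an abstract tree made of $k$ lines from the root to generation $n$. Line $i\ge2$ coincides with line $j(i)$ up to generation $\lfloor n\tau_i\rfloor+i$ and consists of new vertices afterwards. For large $n$ these generations are distinct and less than $n$. So there are $k-1$ forks, each with two children. A vertex \emph{belongs} to the first line which contains it.

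Fix a small $\delta<\eps$. By compactness there is a finite union of intervals $U_i$ with
\[
\{s:\dist(f^i_s,\ol\cB)\ge\delta\}\subseteq U_i\subseteq\{s:f^i_s\in\cR\}.
\]
A vertex $x$ which has one child and belongs to line $i$ is \emph{quiet} if $|x|/n\in U_i$. The forks are quiet if $p_1>0$. If $p_1=0$, then $\cR=\emptyset$ and no vertex is quiet. In all cases,
\begin{equation}\label{e:loud}
\dist(f^i_{|x|/n},\ol\cB)<\delta\quad\text{if $x$ belongs to line $i$, $|x|<n$ and $x$ is not quiet.}
\end{equation}

An \emph{embedding} is an injection of the skeleton into the particles which preserves the root and the parent relation and has two further properties. The image of a quiet vertex has no children outside the image of the skeleton, and the end of line $i$ is mapped into $V(f^i,\delta)$. Let $W$ be the number of embeddings.

By the branching property, $\bbE W$ is the mass of the spatial constraints under a product measure. Its factors are $\eta_0$ at quiet vertices with one child, $\eta_1$ at the other vertices with one child, and a fixed finite measure on pairs of steps at the forks. The last one is non-zero by (A3). Cut the skeleton at the forks and at the endpoints of the sets $nU_i$. This leaves a bounded number of stretches. For small $\delta'$ the constraints hold if the steps at the forks are at most $\delta'n$ and each stretch follows the increments of its path within $\delta'n$. Forks and stretches of bounded length contribute factors bounded away from zero. So \eqref{e:Mog} gives
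\begin{equation}\label{e:EW0}
\liminf_n\tfrac1n\log\bbE W\ge-\sum_i\int_{\tau_i}^1\Big(1_{U_i}L(\dot f^i)+1_{U_i^{\rm c}}H(\dot f^i)\Big)\dd s .
\end{equation}
By (P2) and $H\le L$, the integrand is a.e.\ at most $w_K(f^i,s)-\frac{\rm d}{{\rm d}s}K(f^i_s)$. Moreover $K(f^i_{\tau_i})=0$, and $w_K(f^i,\cdot)$ vanishes on $(\tau_i,\sigma_i]$. Hence
\begin{equation}\label{e:EW}
\liminf_n\tfrac1n\log\bbE W\ge\sum_iK(f^i)-\cI(K).
\end{equation}

\medskip\noindent\emph{Step 2: no surplus under the biased law.}
Let $\bbQ$ be the law of the BRW biased by $W/\bbE W$, together with a uniformly chosen embedding. Call \emph{side children} those children of embedded particles of generation less than $n$ which are not embedded. The definition of an embedding involves only the broods of embedded particles. So under $\bbQ$, given these broods, the side children start independent copies of the original BRW.

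As $W\le|Z_n|^k$, \eqref{e:Ath} and \eqref{e:EW} give $\bbE W^2\le e^{Cn}(\bbE W)^2$. By Cauchy--Schwarz, overwhelming events have $\bbQ$-probability tending to one. This applies to $\Omega_n$ and, by (A2), to the event that all steps in the first $n$ generations are at most $\delta n$. Together with \eqref{e:loud}, \eqref{e:LLN} and a union bound, this shows that the following holds with $\bbQ$-probability tending to one. There are at most $Cn^3$ side children. Each side child $z$ has $\dist(X^z,e^z)<4\delta$ for some $e^z\in\ol\cB$. The copy $K^z_n$ of $K_n$ formed by its descendants satisfies $K^z_n\preceq_\delta K_*$.

Assume this and let $A\subseteq\cP$. Suppose that the subtree of $z$, up to generation $n$, has $m\ge1$ particles with paths in $A$. Then one of these paths is $X^z\oplus\tilde g$, where $\dist(\tilde g,g)<\delta$ for some $g$ with $m\le e^{n(K_*(g)+2\delta)}$. Let $g'$ be $g$ cut to duration at most $1-|e^z|$. This removes at most $5\delta$ units of time, so by Lemma~\ref{lem:det}(\ref{d1}),
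\[
K(e^z\oplus g')\ge K_*(g')\ge K_*(g)-5a\delta .
\]
The supports of $K$ and $K_*$ are equicontinuous, so $e^z\oplus g'\in A^\eps$ if $\delta$ is small in terms of $\eps$. Thus $m\le e^{n(K(A^\eps)+(2+5a)\delta)}$. The embedded particles number at most $k(n+1)$, and one of them can have its path in $A$ only if $K(A^\eps)\ge0$. Summing polynomially many terms, we get $K_n\preceq_\eps K$ for small $\delta$. Hence $\bbQ(G_n)\to1$.

\medskip\noindent\emph{Step 3: removing the bias.}
An embedding is determined by the images of the $k$ leaves. So on $G_n$ we have $W\le\exp\big(n\sum_i(K(\{f^i\}^{2\eps})+\eps)\big)$. Since $\bbE[W;G_n]=\bbQ(G_n)\,\bbE W$, \eqref{e:EW} gives
\[
\liminf_n\tfrac1n\log\bbP(G_n)\ge-\cI(K)-\sum_i\big(K(\{f^i\}^{2\eps})-K(f^i)+\eps\big).
\]
As $\eps\downarrow0$ the event $G_n$ decreases and the sum tends to zero. This proves \eqref{e:G}.

\medskip\noindent\emph{Step 4: identifying the profile.}
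Let $(f^i)_{i\ge1}$ be dense among the full paths of $\cO$. Let $F_j$ be the closure of the set of $c\in\bbS$ with $c\preceq_{1/j}K$ and $c(\{f^i\}^{1/j})\ge0$ for all $i\le j$. These sets decrease, and $\bbP(K_n\in F_j)\ge e^{-n(\cI(K)+o(1))}$ by \eqref{e:G}.

Suppose that $K'$ lies in every $F_j$ and $\cJ(K')<\infty$. Then $\cI(K')<\infty$. The support of $K'$ is contained in $\cO$ and contains every $f^i$, so it equals $\cO$ by (P1). By Lemma~\ref{lem:det}(\ref{d4}), $K'=K$. Hence for open $G\ni K$, Lemma~\ref{lem:soft} gives $\inf_{F_j\setminus G}\cJ>\cI(K)$ for some $j$. For this $j$, the probability of $\{K_n\in F_j\setminus G\}$ is negligible compared to that of $\{K_n\in F_j\}$, and so
\[
\liminf_n\tfrac1n\log\bbP(K_n\in G)\ge-\cI(K).
\]
This is the lower bound. It implies $\cJ\le\cI$, so $\cI=\cJ$ has compact level sets. \qed

\subsection{Proof of Theorem \ref{thm:double}}
Under (B), $H$ is bounded on $\conv\Sigma$, say $|H|\le H_0$. We begin with three remarks.

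First, let $K$ be feasible. By (F1) and upper semicontinuity, $t\mapsto K(f_t)$ is left continuous for $f\in\cO$. Let $f\in\cP_\Sigma$ with $f_s\in\cO$, and consider the identity
\begin{equation}\label{e:id}
K(f_t)=K(f_s)-H_f(s,t).
\end{equation}
Since $\cO$ is closed, the maximal interval starting at $s$ on which it holds is closed. If that interval ends at $t<|f|$, then $f_t$ is not regular. So \eqref{e:id} holds for as long as either side stays above $\cD(K)$.

Second, let $Y_1,\dots,Y_m$ be i.i.d.\ with $0\le Y_i\le b_+^{hn+1}$ and mean $\ol Y\ge e^{-n(hH_0+o(1))}$. With $C_0=2H_0+2a_++1$, Hoeffding's inequality gives for large $n$
\begin{equation}\label{e:Hoef}
\bbP\Big(\Big|\sum Y_i-m\ol Y\Big|>m\ol Y/2\Big)\le2\exp\big(-me^{-C_0hn}\big).
\end{equation}

Third, particles can be \emph{steered} along any path of $\cP_\Sigma$ with error $O(\sqrt n)$. Indeed, given the current error $y$ and the desired increment $v\in\conv\Sigma$, choose a step $x\in\Sigma$ with $y\cdot(x-v)\le0$. Then $|y|^2$ increases by at most a constant.

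\subsubsection{Lower bound on the probability}
Let $K$ be feasible, $\lambda=\cD(K)$ and $\eps,\gamma>0$. We claim that for each $f\in\cO$ and large $n$,
\begin{equation}\label{e:one}
\bbP\big(K_n\preceq_\eps K,\ K_n(\{f\}^\eps)\ge K(f)-\eps\big)\ge\exp\big(-e^{n(\lambda+4\gamma)}\big).
\end{equation}
This is enough. Indeed, choose $f^1,\dots,f^k$ such that the points $(f^i,K(f^i))$ are $\eps$-dense in the graph of $K$ over $\cO$, with repetitions so that $k=b_+^j$. With positive probability generation $j$ has $k$ particles. Require that the subtree of the $i$-th realizes the event in \eqref{e:one} for $f^i$. The delay by $j$ generations changes paths by $O(1/n)$ and counts by bounded factors. So $\Delta(K_n,K)\le3\eps$ for large $n$, and $\eps,\gamma$ are arbitrary.

To prove \eqref{e:one}, put $\lambda_1=\lambda+\gamma$, $\lambda_2=\lambda+2\gamma$, $\phi(s)=K(f_s)$ and $\tau=\sup\{s\le|f|:\phi(s)\le\lambda_2\}$. Then $\phi(\tau)\le\lambda_2$. If $\tau<|f|$, then $\phi(\tau)=\lambda_2$ and \eqref{e:id} holds on $[\tau,|f|]$. Fix $h$ which is small in terms of $\eps$ and satisfies $C_0h<\gamma$. We define a law $\bbQ$ by prescribing the broods of some particles, in three stages. All other broods have their original law.

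\smallskip\noindent\emph{The convoy.}
Let $m_j=e^{n(\phi(j/n)\wedge\lambda_2)}$ for $j\le j_0=\lfloor n\tau\rfloor$. Then $m_0=1$, and $m_{j+1}\le b_+m_j$ by (F1). The convoy starts as the root. In generation $j<j_0$, exactly $\lceil m_{j+1}/b_+\rceil$ of its members get $b_+$ children each, steered along $f$. These children form the next convoy, and the other members form \emph{cohort} $j$. By induction the convoy has between $m_j$ and $(1+b_+)m_j$ members, so this is possible. The whole convoy of generation $j_0$ forms cohort $j_0$.

\smallskip\noindent\emph{The cohorts.}
Let $g$ be the extension of $f_{j/n}$ given by (F2). Cohort $j$ is steered along $g$, with $b_-$ children per particle, until the first generation $i\ge j$ with $K(g_{i/n})\ge\lambda_1$ or $i=n$. By (F2), its size in each generation $i'\in[j,i]$ is at most $(1+b_+)e^{nK(g_{i'/n})}$. In generation $i$ its members receive the \emph{label} $g_{i/n}$.

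\smallskip\noindent\emph{The blocks.}
The remaining time of each cohort is cut into blocks of $l=\lfloor hn\rfloor$ generations, with a smaller $l$ for the last block. Consider a particle which starts a block with label $e$. If $K(e)\ge\lambda_1$, its descendants evolve freely during the block. Those displaced by $lv$ at its end receive the label $e$ continued with velocity $v$ for time $l/n$. If $K(e)<\lambda_1$, its descendants are steered with velocity $v=0$, with $b_-$ children each, and the label is continued accordingly.

\smallskip
Since $hH_0<\gamma/2$ and $H(0)<0$, \eqref{e:id} shows that $K$ stays above $\lambda+\gamma/2$ along the labels, and that a block changes it by $-lH(v)/n$. The mean number of descendants which receive a given new label is at most $e^{-lH(v)}$. This follows from Chernoff's bound in the free case and from $b_-\le\beta$ in the other. So the mean number of particles from one cohort with label $e$ is at most $(1+b_+)e^{nK(e)}$. As $\Sigma$ is finite, there are only polynomially many pairs of a cohort and a label. By Markov's inequality, with $\bbQ$-probability tending to one, every label $e$ is carried by at most $n^Ce^{nK(e)}$ particles.

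A particle inside a block has its path within $Ch+o(1)$ of the label at the start of the block, with $C$ independent of $h$. Within a block, counts grow by a factor of at most $e^{a_+hn}$. Hence on the last event $K_n\preceq_\eps K$, and at most $e^{n(\lambda+3\gamma)}$ broods are prescribed.

We now count the particles near $f$. If $\tau=|f|$, the last convoy has $e^{n(K(f)+o(1))}$ members, by left continuity. If $\tau<|f|$, cohort $j_0$ has $e^{n(\lambda_2+o(1))}$ members and is labeled at once. For each of its blocks which ends by generation $n|f|$, let $\bar v$ be the mean velocity of $f$ over the block. There is a law on $\Sigma$ with mean $\bar v$ and relative entropy $H(\bar v)+a$ with respect to the step law. Rounding it to an empirical law of $l$ steps, we find a displacement $lv=l\bar v+O(1)$ for which the mean number of free descendants is at least $e^{-lH(\bar v)-o(n)}$. In particular $lH(v)\le lH(\bar v)+o(n)$.

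By Jensen's inequality and \eqref{e:id}, the labels $e$ built from these displacements satisfy $K(e)\ge\phi(|e|)-o(1)>\lambda_1$. So the particles carrying them are indeed free. Apply \eqref{e:Hoef} to the blocks in turn. With $\bbQ$-probability tending to one, each of these labels is carried by at least $e^{n(\phi(|e|)-o(1))}$ particles. The last of them is within $Ch+o(1)$ of $f$, and has $\phi(|e|)\ge K(f)-a_+h$ by (F1).

Thus, with $\bbQ$-probability tending to one, the event in \eqref{e:one} occurs and at most $e^{n(\lambda+3\gamma)}$ broods are prescribed. Each prescribed brood has $\bbP$-probability at least $e^{-C}$. So each such outcome $\omega$ of the first $n$ generations has $\bbP(\omega)\ge\bbQ(\omega)\exp(-Ce^{n(\lambda+3\gamma)})$, and \eqref{e:one} follows.

\subsubsection{Upper bound on the probability}
The construction in Lemma~\ref{lem:tight} shows that $K_n$ is always within $o(1)$ of the compact set of profiles $K\le a_++1$ supported in $\cP_\Sigma$. By a finite covering it suffices to show, for each such $K$, that
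\begin{equation}\label{e:loc}
\lim_{\delta\to0}\liminf_n\tfrac1n\log^+\big[-\log\bbP(\Delta(K_n,K)<\delta)\big]\ge\cD(K).
\end{equation}

If the left side is finite, then $K$ is a limit of possible values of $K_n$ along a subsequence. We check that $K$ is then feasible. Property (P1) follows as in Lemma~\ref{lem:adm}, and (F1) follows from Lemma~\ref{lem:gen} and \eqref{e:sand}. For (F2), take $\eps_n\to0$ so slowly that $|V(f,\eps_n)|\ge e^{n(K(f)-o(1))}$. Pick a uniform member of this set, and then a uniform child in each generation up to $n$. Let $g$ be in the support of a subsequential limit of the laws of the resulting path. Then $g$ is a full extension of $f$, and each neighborhood of $g$ has probability bounded away from zero along the subsequence. A given particle of generation $\lfloor nt\rfloor$, $t\ge|f|$, is picked with probability at most $e^{-n(K(f)+a_-(t-|f|)-o(1))}$. Therefore $K(g_t)\ge K(f)+a_-(t-|f|)$.

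Now let $e\in\cO$ be not regular, put $s=|e|$ and let $h>0$. There is an extension $f\in\cP_\Sigma$ of $e$, of duration $t\le s+h$, for which \eqref{e:id} fails. Take $\gamma<h$ small compared to the discrepancy, then $\eps$ and $\delta$ small. By \eqref{e:Mog} and Lemma~\ref{lem:gen}, on $\{\Delta(K_n,K)<\delta\}$ the sum in \eqref{e:sand} has at least $e^{n(K(e)-h)}$ terms and differs from its conditional mean by more than half of that mean. By \eqref{e:Hoef}, the left side of \eqref{e:loc} is at least $K(e)-(1+C_0)h$. Letting $h\to0$ and taking the supremum over $e$ gives \eqref{e:loc}. \qed

\subsection{Proof of Corollary \ref{cor:level}}
The expression defining $\psi$ is jointly concave in $(\lambda,s)$. So $\psi$ is concave, continuous and strictly increasing until it reaches the value $a_+$. Let $\lambda^*$ be the claimed limit.

\smallskip\noindent\emph{Lower bound.}
For $\lambda>\lambda^*$ define $K(f)=\max_{s\le|f|}\{\lambda\wedge a_+s-H_f(s,|f|)\}$ on $\cP_\Sigma$, and $K=-\infty$ elsewhere. This is a feasible profile, with constant continuations in (F2). If $K(e)>\lambda$, then for short continuations of $e$ the maximum is attained at some $s\le|e|$, so $e$ is regular. Hence $\cD(K)\le\lambda$. Since $\psi(\lambda)>y$, some full path has $f(1)\ge x$ and $K(f)>y$. By taking a convex combination with the path $t\mapsto rt$ we can ensure $f(1)>x$. By Lemma~\ref{lem:gen} the event occurs whenever $K_n$ is close to $K$, and Theorem~\ref{thm:double} applies.

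\smallskip\noindent\emph{Upper bound.}
Let $A$ be the set of full paths with $f(1)\ge x$. The event places $K_n$ in the closure of $\{c:c(A)\ge y\}$. A profile $K$ in this closure has $K(f)\ge y$ for some $f\in A$. Suppose $\lambda=\cD(K)<\infty$, and let $s$ be the last time at which $K(f_s)\le\lambda$. By \eqref{e:id} and (F1), $K(f)\le\lambda\wedge a_+s-H_f(s,1)$. As $f(s)\le rs$, Jensen's inequality bounds this by $\psi(\lambda)$. So $\lambda\ge\lambda^*$, and Theorem~\ref{thm:double} applies again. \qed

\subsection{Proof of Theorem \ref{thm:sanov}}
Metrize weak convergence by $\dw(\mu,\mu')=\sum_j2^{-j}|\int\chi_j\dd(\mu-\mu')|$, for suitable Lipschitz functions $\chi_j:\bbR^d\to[0,1]$. By L\'evy's continuity theorem, $\rho\mapsto\rho*\nu$ is a homeomorphism onto a closed set of probability measures. Given $\ell=\ell_n=O(\sqrt n)$, put $\rho_n=\bar Z_\ell(\sqrt n\,\cdot)$. For large $n$,
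\begin{equation}\label{e:conc}
\bbP\big(\dw(\mu_n,\rho_n*\nu)>\eps\,\big|\,Z_\ell\big)\le Ce^{-C'|Z_\ell|},
\end{equation}
with $C,C'$ depending only on $\eps$. The argument is that of \cite{LP}. For $|u|=\ell$ consider $\beta^{\ell-n}\sum_v\chi(S_v/\sqrt n)$, summed over the descendants of $u$ in generation $n$. These variables are conditionally independent, and have a uniformly bounded exponential moment by \eqref{e:Ath}. By the central limit theorem their means are $(\chi*\nu)(S_u/\sqrt n)+o(1)$, uniformly in $S_u$. Bernstein's inequality for $\chi=1$ and finitely many $\chi_j$ gives \eqref{e:conc}.

\medskip\noindent\emph{Lower bound.}
Let $\mu=\rho*\nu$ with $I(\mu)<\infty$, and let $\eps>0$. Choose $k$ with $Ce^{-C'k}\le1/2$ and points $x_1,\dots,x_k\in\supp\rho$ whose empirical measure $\rho'$ satisfies $\dw(\rho'*\nu,\mu)<\eps$. Choose $T$ and paths $f^i$ in \eqref{e:St} of cost at most $I(\mu)+\eps$, using equal paths for equal points.

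Build a skeleton as in Step 1 above, with space and time scaled by $\sqrt n$. It has height $\ell=\lfloor T\sqrt n\rfloor+k+1$, line $i$ branches off in generation $\lfloor\sigma_i\sqrt n\rfloor+i$, and all vertices other than the leaves are quiet. The computation leading to \eqref{e:EW0} gives $\bbE W\ge e^{-\sqrt n(I(\mu)+\eps+o(1))}$. If there is an embedding, then generation $\ell$ consists of exactly $k$ particles, the $i$-th within $2\delta\sqrt n$ of $x_i\sqrt n$. In particular $W\le k!$, and $\dw(\rho_n*\nu,\mu)<2\eps$ for small $\delta$. By \eqref{e:conc},
\[
\bbP(\dw(\mu_n,\mu)<3\eps)\ge\bbE W/(2\,k!),
\]
which gives the lower bound.

\medskip\noindent\emph{Upper bound.}
Fix $M>0$, put $\ell=\lceil M\sqrt n\rceil$ and apply Theorem~\ref{thm:exp} to $K_\ell$. Lemma~\ref{lem:det}(\ref{d5}) gives $\cI(K)\ge\kappa(1-K(\cP)/a)$, so $\bbP(|Z_\ell|\le n)\le e^{-\kappa\ell(1+o(1))}$. By \eqref{e:conc}, for every $\eps>0$,
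\begin{equation}\label{e:equiv}
\bbP\big(\dw(\mu_n,\rho_n*\nu)>\eps\big)\le e^{-\kappa\ell(1+o(1))}.
\end{equation}
By (A2) and a first moment bound, $\rho_n$ is carried by a ball of some fixed radius, except with probability $e^{-\kappa\ell}$. As $M$ is arbitrary, Lemma~\ref{lem:soft} applies to $\mu_n$ with $r_n=\sqrt n$. The resulting function $J$ is infinite except at measures $\mu=\rho*\nu$. It remains to show that $J(\mu)\ge\St(\{x_1,\dots,x_k\})$ for $x_1,\dots,x_k\in\supp\rho$.

Let $A_i$ be the set of full paths ending at $x_i/M$. For $\gamma>0$ let $F_\gamma$ be the closure of
\[
\{c\in\bbS:\ c(A_i^\gamma)\ge c(\cP)-\gamma\text{ for all }i\}.
\]
If $\eps$ is small, then $\dw(\rho_n*\nu,\mu)\le2\eps$ implies that $\rho_n$ gives mass bounded away from zero to each ball of radius $\gamma M/2$ around an $x_i$. There are at most $(\ell+1)|Z_\ell|$ particles up to generation $\ell$, so this in turn implies $K_\ell\in F_\gamma$ for large $n$. By \eqref{e:equiv} and Theorem~\ref{thm:exp},
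\[
J(\mu)\ge M\min\big\{\kappa,\ \inf_{F_\gamma}\cI\big\}.
\]
An admissible $K$ which lies in every $F_\gamma$ attains its maximum at some $f^i\in A_i$, for each $i$. By Lemma~\ref{lem:det}(\ref{d5}) these paths are bare before a common time $T$, at which they are already at $x_i/M$. Scaling space and time shows that $\St$ is homogeneous of degree one. Hence $\cI(K)\ge\St(\{x_1,\dots,x_k\})/M$. Let $\gamma\to0$, using the last claim of Lemma~\ref{lem:soft}, and then $M\to\infty$. This proves $J\ge I$. The lower bound gives $J\le I$, so $I=J$ is a good rate function. \qed

\subsection{Proof of Proposition \ref{prop:entropy}}\label{sub:P5}
Since $L\ge\kappa>0$, the hypothesis gives
\begin{equation}\label{e:Lgrow}
1+|v|+|v|\log^+|v|\le CL(v).
\end{equation}
In particular $|x|\le C\St(\{x\})$, so we may assume $0<R<\infty$. Let $\Gamma'\subseteq\Gamma$ be finite.

\smallskip\noindent\emph{Lower bound.}
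Consider a tree of height $T$ and finite cost in \eqref{e:St} for $\Gamma'$, and fix $r>0$. Call a point of the tree at time $T-s$ \emph{fast} if $s<r$ and $|\dot f|>\sqrt{r/s}$ there. Let $\Lambda(r)$ be the integral of $|\dot f|$ over the fast points. Let $m(r)$ be the number of components of the part of the tree from time $(T-r)^+$ on.

Traverse each component by a walk which uses each edge twice. Cut these walks into at most $m(r)+2\Lambda(r)/r$ pieces, each of fast length at most $r$. Two leaves visited by one piece are at Euclidean distance at most $r+2\int_0^r\sqrt{r/s}\dd s=5r$. Hence
\[
N(\Gamma',5r)\le m(r)+2\Lambda(r)/r .
\]
A point is fast exactly when $s<r<s|\dot f|^2$. So, with $R'=\max_{x\in\Gamma'}|x|$,
\[
\int_0^{R'}N(\Gamma',5r)\dd r\le R'+\int_{[f^1,\dots,f^k]}\big(1+4|\dot f|\log^+|\dot f|\big)\le C\int_{[f^1,\dots,f^k]}L(\dot f)
\]
by \eqref{e:Lgrow}. Take the infimum over trees and let $\Gamma'$ increase to a dense subset of $\Gamma$. This gives $\int_0^RN(\Gamma,6r)\dd r\le C\St(\Gamma)$, and a change of variables gives the claim.

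\smallskip\noindent\emph{Upper bound.}
Let $r_j=2^{-j}R$ and $P_0=\{0\}$. For $j\ge1$ let $P_j$ be the set of centers of a minimal cover of $\Gamma'$ by balls of radius $r_j$. We stop at a level so fine that we may take $P_j=\Gamma'$. Each point of $P_j$ is within $3r_j$ of a point of $P_{j-1}$. Join the two by a straight segment of duration $3r_j/v_0$, where $L$ is bounded on $\{|v|\le v_0\}$. The resulting paths reach all points of $\Gamma'$ at the same time, at a cost of at most
\[
C\sum_{j\ge1}r_jN(\Gamma,r_j)\le2C\int_0^RN(\Gamma,r)\dd r .
\]
Taking the supremum over $\Gamma'$ completes the proof. \qed

\end{document}
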